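# Global Phase Synchronization in Rings and Directed Networks of Nonidentical Time-Delay Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the scale of coupling that forces global phase synchronization (GPS) in directed networks of nonidentical time-delay systems. The controlling quantity is the smallest nonzero singular value $\gamma$ of the Laplacian. In any strongly connected network with coupling strength $\varepsilon$, every stationary state has a spectral order parameter satisfying $R^2\ge 1-40K/(\varepsilon\gamma)$, where $K$ is a Lipschitz constant of the systems. The delays and the mismatch are arbitrary, and the scale $K/\gamma$ is optimal on every vertex-transitive network. In particular, a unidirectional ring of $N$ piecewise linear systems, for which only partial phase synchronization (PPS) has been reported, attains GPS once $\varepsilon\gg N$, although complete synchronization from all initial conditions needs $\varepsilon$ of order $N^2$. For rings and open arrays we also obtain an estimate valid at every instant, which controls explicit phases, recurrences and localized sets. Finally, we construct exact PPS solutions of the piecewise linear ring which show that the scale $N$ cannot be lowered.

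## 1. Introduction

Coupled chaotic oscillators can lock their phases without their states becoming equal [Rosenblum *et al.*, 1996]. For time-delay systems, whose attractors are typically hyperchaotic and lack an obvious center of rotation, this was found numerically in pairs [Senthilkumar *et al.*, 2006] and then in open arrays [Suresh *et al.*, 2010]. Suresh *et al.* [2012] simulated $N=50$ unidirectionally coupled piecewise linear systems with a small mismatch. With open ends they observed global phase synchronization (GPS), reached one oscillator after another. With closed ends they observed only partial phase synchronization (PPS). For their first nonlinearity they reported that PPS gives way to a desynchronized array at couplings $\varepsilon>50$.

The rigorous theory for nonidentical chaotic units mostly concerns a different property, the closeness of all states at equal times [Panteley & Loría, 2017; Maghenem *et al.*, 2022; Jardón-Kojakhmetov *et al.*, 2023]. The usual criterion, going back to the identical case [Wu, 2005], requires $\varepsilon$ times the algebraic connectivity to be large. On a ring this means $\varepsilon\gtrsim N^2$, and we shall see that no global equal-time criterion can do better. Master stability methods have recently been extended to phase-locked states of heterogeneous delay-coupled networks [Barioni *et al.*, 2026], but they test the local stability of a given state. We know of no earlier theorem that gives phase synchronization of all chaotic states of a ring below the scale $N^2$.

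In the first part of this paper we prove such a theorem for every strongly connected directed network, together with a converse. In the second part we specialize to the arrays of Suresh *et al.* [2012]. We show that their ring does attain GPS, that the required coupling is of order $N$, and that their model has exact PPS solutions at couplings proportional to $N$.

Several ingredients come from earlier work. Chatterjee [2023] introduced $\gamma$ as a spectral gap for nonreversible Markov chains and noted the contrast between $N$ and $N^2$ on a directed cycle. Skardal *et al.* [2016] used singular values of a directed Laplacian for linearized phase oscillators. Min *et al.* [2025] described coherence in linear networks of large algebraic connectivity by a rank-one approximation at each frequency. The locking of spectral components is due to Hramov *et al.* [2005], who also reported time shifts proportional to $1/\varepsilon$. Lag synchronization is due to Rosenblum *et al.* [1997], and chaotic rotating waves in rings were observed by Matías *et al.* [1997].

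Section 2 defines the measures of phase. Section 3 treats general networks, and Sec. 4 treats arrays with closed and open ends. The exact solutions are constructed in Sec. 5, and Sec. 6 summarizes the results and their limits.

## 2. Estimates of Phase

We use two descriptions of phase. The first applies to any attractor, and the second applies when a projection has a center of rotation.

### 2.1. Order parameter of the spectral components

Let $x=(x_1,\dots,x_N)$ be a bounded, stationary, ergodic signal, and let $\langle\cdot\rangle$ denote the time average. Fix weights $\mu_j>0$ with sum one, and put

$$y_j=x_j-\langle x_j\rangle,\qquad \sigma^2=\sum_j\mu_j\langle y_j^2\rangle .$$

We exclude equilibria, so that $\sigma>0$.

Phase locking allows a constant phase difference, and for a broadband signal this constant may depend on the frequency. A *set of phase shifts* is a family of Borel functions $e_j(\omega)$ with $|e_j(\omega)|=1$ and $e_j(-\omega)=\overline{e_j(\omega)}$. Let $\hat y_j$ be obtained from $y_j$ by multiplying its component of frequency $\omega$ by $\overline{e_j(\omega)}$. This leaves the power spectrum unchanged. Write $r_je^{i\phi_j}$ for the analytic signal of $\hat y_j$, and $z=\sum_j\mu_j\hat y_j$ for the mean field. We define

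$$R^2=\frac{\big\langle\,|\sum_j\mu_jr_je^{i\phi_j}|^2\big\rangle}{\sum_j\mu_j\langle r_j^2\rangle}=\frac{\langle z^2\rangle}{\sigma^2}. \tag{1}$$

This is an amplitude-weighted Kuramoto order parameter. Expanding squares gives

$$1-R^2=\frac{\sum_j\mu_j\langle(\hat y_j-z)^2\rangle}{\sigma^2}
=\frac{\sum_{j,k}\mu_j\mu_k\big\langle(r_j-r_k)^2+4r_jr_k\sin^2\frac{\phi_j-\phi_k}{2}\big\rangle}{2\sum_j\mu_j\langle r_j^2\rangle}. \tag{2}$$

Thus $R\approx1$ means that, in mean square, the phases agree and the oscillators are phase-shifted copies of one signal. We call this *GPS in mean square*. For uncorrelated oscillators with equal weights, $R^2=1/N$ for any shifts. In our sufficient conditions the shifts depend only on the coupling and are not fitted to the signals.

### 2.2. Phase of a projected trajectory

Fix an embedding delay $s$ and put $Z_j(t)=x_j(t)+ix_j(t-s)$. If $Z_j$ stays a positive distance from a point $P_j$, the continuous argument $\varphi_j(t)$ of $Z_j(t)-P_j$ is an explicit phase. We speak of *strict GPS* when all differences $\varphi_j-\varphi_k$ are bounded for all time.

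## 3. GPS in Directed Networks of Time-Delay Systems

### 3.1. The coupling configuration

For $N\ge2$ and $\varepsilon>0$, consider

$$\dot x_j(t)=F_j\big(x_j(t-\tau_{j1}),\dots,x_j(t-\tau_{jm})\big)-\varepsilon(Lx(t))_j,\qquad (Lx)_j=\sum_{k\ne j}a_{jk}(x_j-x_k), \tag{3}$$

with $a_{jk}\ge0$ and $\tau_{jl}\ge0$. The only assumption on the individual systems is

$$|F_j(u)-F_j(u')|\le\sum_l K_{jl}|u_l-u'_l|,\qquad \sum_lK_{jl}\le K, \tag{4}$$

for some $K>0$. They may have different delays and different nonlinearities.

A *stationary state* is an ergodic, time-shift invariant probability measure on a uniformly bounded set of solutions defined for all $t$. Every limit of time averages along a bounded solution is a mixture of such states. A statement about all stationary states therefore covers every attractor and every unstable periodic orbit.

In this section the network is strongly connected. Let $\mu$ be the positive probability vector with $\mu^TL=0$, and write

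$$(u,v)=\sum_j\mu_ju_j\overline{v_j},\qquad \|v\|^2=(v,v),\qquad \mu(v)=\sum_j\mu_jv_j,\qquad \operatorname{Var}v=\|v\|^2-|\mu(v)|^2 .$$

Adjoints and singular values refer to this inner product. Following Chatterjee [2023], we set

$$\gamma=\min\{\|Lv\|:\ \|v\|=1,\ \mu(v)=0\}>0 . \tag{5}$$

The algebraic connectivity is the minimum, over the same vectors, of

$$\operatorname{Re}(Lv,v)=\tfrac12\sum_{j,k}\mu_ja_{jk}|v_j-v_k|^2\ge0 . \tag{6}$$

It never exceeds $\gamma$, and in a directed network it can be much smaller.

For $\kappa>0$ we shall use the matrix

$$G_\kappa=\kappa(\kappa+L)^{-1}=\kappa\int_0^\infty e^{-\kappa t}e^{-tL}\,dt .$$

It has nonnegative entries, fixes the constant vectors and preserves $\mu(v)$.

### 3.2. A sufficient coupling strength

**Theorem 1.** *There is a set of phase shifts, depending only on $\varepsilon L$, such that for all systems satisfying (4), every stationary state of (3) with $\sigma>0$ obeys*

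$$R^2\ge1-\frac{40K}{\varepsilon\gamma}. \tag{7}$$

The reason is that the coupling leaves at most one spatial pattern weakly restrained at each frequency, and this pattern has nearly constant modulus. The following lemma makes this precise.

**Lemma 1.** *For each real $\nu$ there is a vector $e$ with all $|e_j|=1$ such that*

$$\|v\|^2-|(v,e)|^2\le\frac{40}{\gamma}\,\|v\|\,\|(i\nu+L)v\|\qquad\text{for all }v\in\mathbb C^N. \tag{8}$$

*It can be chosen as a Borel function of $\nu$ with $e(-\nu)=\overline{e(\nu)}$.*

*Proof.* Put $M=i\nu+L$ and $G=G_\gamma$. If $\mu(u)=0$, then (5) and (6) give $\|(\gamma+L)u\|^2\ge2\gamma^2\|u\|^2$. Hence, for every $u$,

$$\|Gu\|^2\le\|u\|^2-\tfrac12\operatorname{Var}u. \tag{9}$$

We first compare a vector with its modulus, as in the classical argument of Wielandt [1950]. Let $\|v\|=1$ and $d_j=\sum_ka_{jk}$. Taking absolute values in

$$(i\nu+d_j)v_j=\sum_ka_{jk}v_k+(Mv)_j$$

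gives $L|v|\le|Mv|$ componentwise. Add $\gamma|v|$ to both sides and apply $G/\gamma$ to obtain $|v|\le G|v|+G|Mv|/\gamma$. By (9),

$$1\le\big(1-\tfrac12\operatorname{Var}|v|\big)^{1/2}+\frac{\|Mv\|}{\gamma}\le1-\tfrac14\operatorname{Var}|v|+\frac{\|Mv\|}{\gamma}.$$

Therefore

$$1-\mu(|v|)^2=\operatorname{Var}|v|\le\frac{4\|Mv\|}{\gamma}. \tag{10}$$

Next let $s_1\le s_2$ be the two smallest singular values of $M$, with orthonormal right singular vectors $\chi$ and $\chi'$. Choose $(c,c')$ uniformly on the unit sphere of $\mathbb C^2$ and put $v=c\chi+c'\chi'$. Then $\|v\|=1$ and $\|Mv\|\le s_2$. Since $|c|^2$ is uniform on $[0,1]$, unitary invariance and the Cauchy–Schwarz inequality give

$$\mathbb E\,\mu(|v|)=\frac23\sum_j\mu_j\big(|\chi_j|^2+|\chi_j'|^2\big)^{1/2}\le\frac{2\sqrt2}{3}.$$

Some such $v$ thus has $\mu(|v|)^2\le8/9$, and (10) yields

$$s_2\ge\gamma/36. \tag{11}$$

Finally, set $e_j=\chi_j/|\chi_j|$, with $e_j=1$ if $\chi_j=0$. Then $\|e\|=1$ and $(\chi,e)=\mu(|\chi|)$. By (10), the distance from $\chi$ to the line $\mathbb Ce$ is at most $2\sqrt{s_1/\gamma}$. Write an arbitrary vector as $v=c\chi+w$ with $w\perp\chi$. Using (11),

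$$\operatorname{dist}(v,\mathbb Ce)^2\le\frac1\gamma\big(2\sqrt{s_1}\,|c|+6\sqrt{s_2}\,\|w\|\big)^2\le\frac{40}{\gamma}\big(s_1|c|^2+s_2\|w\|^2\big).$$

The last bracket is at most $\|v\|\,(s_1^2|c|^2+s_2^2\|w\|^2)^{1/2}\le\|v\|\|Mv\|$. This proves (8).

For a definite choice of $\chi$, project the coordinate vectors onto the singular subspace of $s_1$ and normalize the first nonzero projection. This choice is Borel in $\nu$ and has the required symmetry. ∎

*Proof of Theorem 1.* Subtracting the average of (3) gives $\dot y+\varepsilon Ly=g$, where $g_j=F_j-\langle F_j\rangle$. The variance of $F_j$ is at most its mean square distance from the constant $F_j(\langle x_j\rangle,\dots,\langle x_j\rangle)$. Condition (4), stationarity and Minkowski's inequality then give

$$\langle g_j^2\rangle\le K^2\langle y_j^2\rangle . \tag{12}$$

The cross-spectral measure of $y$ is positive semidefinite. It can therefore be written as $\sum_{l=1}^Nv_l(\omega)\overline{v_l(\omega)}^{\,T}\,dm(\omega)$ with a scalar measure $m$. Take as phase shifts the vectors of Lemma 1 at $\nu=\omega/\varepsilon$. Then

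$$\sigma^2=\int\sum_l\|v_l\|^2dm,\qquad \langle z^2\rangle=\int\sum_l|(v_l,e)|^2dm,\qquad \langle\|g\|^2\rangle=\int\sum_l\|(i\omega+\varepsilon L)v_l\|^2dm. \tag{13}$$

Applying (8), the Cauchy–Schwarz inequality and (12), we find

$$\sigma^2-\langle z^2\rangle\le\frac{40}{\varepsilon\gamma}\,\sigma\,\langle\|g\|^2\rangle^{1/2}\le\frac{40K}{\varepsilon\gamma}\,\sigma^2 .\qquad∎$$

### 3.3. Necessity of the scale $K/\gamma$

A network is *vertex-transitive* if any node can be mapped to any other by a permutation that preserves the weights.

**Theorem 2.** *Suppose that $\varepsilon\gamma\le K/132$.*

*(a) On any strongly connected network there are systems satisfying (4) with a bounded solution in which the analytic signals of two oscillators have mean frequencies in the ratio $\sqrt2$.*

*(b) If the network is also vertex-transitive, there are systems satisfying (4) with a stationary state for which $R^2\le19/20$ for every set of phase shifts.*

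*Proof.* Suppose that a real vector $h$ satisfies $|h_j|\le1$ and $|(Lh)_j|\le32\gamma$ for all $j$. Put $\omega_1=\varepsilon\gamma$, $\omega_2=\sqrt2\,\varepsilon\gamma$ and

$$x_j(t)=(2+h_j)\cos\omega_1t+(2-h_j)\cos\omega_2t. \tag{14}$$

This solves (3) if $F_j$ is linear with frequency responses

$$H_1=i\omega_1+\frac{\varepsilon(Lh)_j}{2+h_j}\ \text{ at }\omega_1,\qquad H_2=i\omega_2-\frac{\varepsilon(Lh)_j}{2-h_j}\ \text{ at }\omega_2 .$$

Both have modulus at most $33\varepsilon\gamma$.

The difference $Dx(t)=x(t)-x(t-2\pi/\omega_2)$ has response zero at $\omega_2$. At $\omega_1$ its response has modulus $2\sin(\pi/\sqrt2)>\sqrt2$. Hence there are real $c,c'$ with $|c|+|c'|\le|H_1|$ such that $c\,Dx(t)+c'Dx(t-\pi/(2\omega_1))$ has response $H_1$ at $\omega_1$ and zero at $\omega_2$. The same construction works with the frequencies exchanged, because $2|\sin(\pi\sqrt2)|>\sqrt2$. The sum of the two expressions has Lipschitz constant at most $2|H_1|+2|H_2|\le132\varepsilon\gamma\le K$. It remains to choose $h$.

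(a) Let $Bu=G_\gamma u-\mu(u)$, and let $v$ attain the minimum in (5). The vector $u=v+Lv/\gamma$ has mean zero and norm at most 2, and $Bu=v$. Thus $B$ has norm at least $1/2$ on $L^2(\mu)$. Its norm on $L^1(\mu)$ is at most 2. The interpolation inequality $\|B\|_2^2\le\|B\|_1\|B\|_\infty$ now gives $\|B\|_\infty\ge1/8$.

Consequently there is a sign vector $\zeta$ for which $h^0=G_\gamma\zeta$ satisfies $\max h^0-\min h^0\ge1/8$. Also $|Lh^0|=\gamma|\zeta-h^0|\le2\gamma$. Rescale $h^0$ affinely to a vector $h$ with minimum $-1$ and maximum $1$. Then $|Lh|\le32\gamma$. Where $h_j=1$, the analytic signal of (14) is $3e^{i\omega_1t}+e^{i\omega_2t}$, with mean frequency $\omega_1$. Where $h_j=-1$, the mean frequency is $\omega_2$.

(b) Here $\mu$ is uniform. The real eigenspace of $LL^*$ with eigenvalue $\gamma^2$ is orthogonal to the constants and invariant under the symmetries. A standard Gaussian vector $\xi$ in it therefore has coordinates of equal variance, so that $\mathbb E\mu(|\xi|)\ge\sqrt{2/\pi}\;\mathbb E\|\xi\|$. Hence the eigenspace contains a unit vector $u$ with $\mu(|u|)>3/4$.

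Put $h=G_{4\gamma}\operatorname{sign}u$. Then $|h|\le1$, $|Lh|\le8\gamma$, and

$$(h,u)=\mu(|u|)-\frac{(h,L^*u)}{4\gamma}\ge\frac12 .$$

Thus $\operatorname{Var}h\ge1/4$. For the quasiperiodic state (14) we have $\sigma^2=4+\|h\|^2\le5$, while any phase shifts give $\langle z^2\rangle\le4+\mu(h)^2$. So $1-R^2\ge\operatorname{Var}h/5\ge1/20$. ∎

On every vertex-transitive network, the least coupling beyond which $R^2\ge0.96$ is guaranteed for the whole class (4) therefore satisfies

$$\frac{K}{132\,\gamma}\le\varepsilon_c\le\frac{1000\,K}{\gamma}. \tag{15}$$

The table gives the resulting orders in the number $N$ of nodes, for fixed $K$. The ring entries follow from the Fourier eigenvalues. The last two rows concern an $n\times n$ torus coupled unidirectionally along its axes with weights $p$ and $1-p$. For this network Chatterjee [2023] proved that $\gamma\asymp n^{-2}$ for rational $p$ and $\gamma\asymp n^{-4/3}$ for quadratic irrational $p$.

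| Network | $\varepsilon_c$ | Inverse algebraic connectivity |
|---|---|---|
| Bidirectional ring | $N^2$ | $N^2$ |
| Unidirectional ring | $N$ | $N^2$ |
| Torus, $p=1/2$ | $N$ | $N$ |
| Torus, $p=1/\sqrt2$ | $N^{2/3}$ | $N$ |

## 4. GPS in Linear Arrays with Closed and Open Ends

We now turn to the arrays of Suresh *et al.* [2012],

$$\dot x_j(t)=-\beta x_j(t)+\alpha_jf(x_j(t-\tau))+\varepsilon\big(x_{j-1}(t)-x_j(t)\big),\qquad j=1,\dots,N, \tag{16}$$

with $\beta>0$. The ring has $x_0=x_N$, and the open array has $x_0=x_1$. Their first nonlinearity is the odd function with

$$f(x)=\begin{cases}x,&0\le x\le0.8,\\ 2-1.5x,&0.8\le x\le4/3,\\ 0,&x\ge4/3,\end{cases} \tag{17}$$

used with $\beta=1$, $\tau=15$ and $\alpha_j\in(1.19,1.23)$.

Put $b_*=\max_j|\alpha_j|\operatorname{Lip}(f)$, so that (4) holds with $K=\beta+b_*$. For (17) we have $b_*\le1.845$, and all solutions are bounded in forward time because $f$ is bounded. Their second, threshold nonlinearity is also Lipschitz, so this section applies to its bounded solutions as well.

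### 4.1. The order parameter of the ring

On the ring the bound (7) can be sharpened considerably.

**Theorem 3.** *There is a set of phase shifts, depending only on $\varepsilon$ and $N$, such that every stationary state of the ring (16) with $\sigma>0$ obeys*

$$R^2\ge1-\frac{b_*^2}{\beta^2+\varepsilon^2\sin^2(\pi/N)}. \tag{18}$$

*Proof.* The vectors $(e^{2\pi ijk/N})_j$ have entries of modulus one and form an orthonormal eigenbasis of $L$. Their eigenvalues $\lambda_k=1-e^{-2\pi ik/N}$ are at mutual distance at least $2\sin(\pi/N)$. For $\omega\ge0$, let $e(\omega)$ be the first basis vector that minimizes $|i\omega+\varepsilon\lambda_k|$, and extend to $\omega<0$ by conjugation.

By the triangle inequality, every other index has $|i\omega+\varepsilon\lambda_k|\ge\varepsilon\sin(\pi/N)$. Since $\operatorname{Re}\lambda_k\ge0$, it follows that

$$\big(\beta^2+\varepsilon^2\sin^2(\pi/N)\big)\big(\|v\|^2-|(v,e)|^2\big)\le\|(i\omega+\beta+\varepsilon L)v\|^2 .$$

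As in (12), the mean square of $\|\dot y+\beta y+\varepsilon Ly\|$ is at most $b_*^2\sigma^2$. Integrating as in (13) proves (18). ∎

For (17) with $N=50$ and the parameters above, (18) gives $R>0.82$ for all $\varepsilon\ge50$, and $R>0.95$ for all $\varepsilon\ge100$. Uncorrelated oscillators would have $R\approx0.14$. Hence, in the sense of (1), the ring has no desynchronized state anywhere in the range where a collapse was reported.

### 4.2. An estimate valid at every instant

The next result holds for every oscillator at every time, with pure time lags as the shifts. It concerns bounded solutions defined for all real $t$, which include all solutions on an attractor. Let

$$A=\max_j\tfrac12\big(\sup_tx_j-\inf_tx_j\big)$$

be the largest amplitude in the array.

**Theorem 4.** *Consider a unidirectional ring or open array of systems satisfying (4), coupled as in (16), with $\varepsilon\ge12K$. For every bounded solution defined on $\mathbb R$ and every pair of oscillators $j$ and $j+n$, there is a constant $c_{j,n}$ such that*

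$$\big|x_{j+n}(t+n/\varepsilon)-x_j(t)-c_{j,n}\big|\le\frac{10Kn}{\varepsilon}\,A\qquad\text{for all }t. \tag{19}$$

*Proof.* Extend the ring periodically in $j$. For the open array put $x_j=x_1$ and $F_j=F_1$ for $j\le0$. In both cases $\dot x_j=F_j+\varepsilon(x_{j-1}-x_j)$, where $F_j$ is now regarded as a function of time.

Let $V_1$ and $V_2$ be the essential suprema of $|\dot x_j|$ and $|\ddot x_j|$ over $j$ and $t$. Both are finite, and $|\dot F_j|\le KV_1$. Define

$$k_m(t)=\frac{\varepsilon^mt^{m-1}e^{-\varepsilon t}}{(m-1)!}\quad(t>0),\qquad k_m(t)=0\quad(t\le0).$$

Variation of constants gives $x_j=k_1*x_{j-1}+\varepsilon^{-1}k_1*F_j$. Iterating,

$$x_j=k_{q+1}*x_{j-q-1}+\frac1\varepsilon\sum_{m=0}^qk_{m+1}*F_{j-m}. \tag{20}$$

The total variation of $k_1$ is $2\varepsilon$. For $m\ge1$ the kernel $k_{m+1}$ is unimodal, and Stirling's inequality bounds its total variation by

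$$2\varepsilon\,\frac{m^me^{-m}}{m!}\le\frac{2\varepsilon}{\sqrt{2\pi m}}.$$

Differentiate (20) twice, placing one derivative on each factor of the convolutions. Since $\sum_{m=1}^qm^{-1/2}\le2\sqrt q$,

$$V_2\le V_1\left[2K+\frac1{\sqrt{2\pi}}\Big(\frac{2\varepsilon}{\sqrt q}+4K\sqrt q\Big)\right].$$

Choose an integer $q\in[\varepsilon/(4K),\,\varepsilon/K]$. The round bracket is then at most $6\sqrt{\varepsilon K}$. As $6/\sqrt{2\pi}+2/\sqrt{12}<3$, we obtain $V_2\le3\sqrt{\varepsilon K}\,V_1$.

Taylor's formula gives $V_1\le A/h+V_2h/2$ for every $h>0$. Optimizing in $h$ yields the Landau–Hadamard inequality $V_1^2\le2AV_2$. The two estimates combine to

$$V_2\le18\,\varepsilon KA .$$

The probability density $k_1$ has mean $1/\varepsilon$ and variance $1/\varepsilon^2$. Hence

$$|k_1*x_{j-1}(t)-x_{j-1}(t-1/\varepsilon)|\le\frac{V_2}{2\varepsilon^2}\le\frac{9KA}{\varepsilon}.$$

By (4), $F_j$ stays within $KA$ of a constant, so $\varepsilon^{-1}k_1*F_j$ stays within $KA/\varepsilon$ of a constant. This proves (19) for $n=1$. Adding $n$ such inequalities proves the general case. ∎

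### 4.3. Explicit phases, recurrences and localized sets

Under the hypotheses of Theorem 4, and with $A>0$, put

$$W_n(t)=Z_{1+n}(t+n/\varepsilon)-(1+i)c_{1,n},\qquad \delta_n=\frac{15Kn}{\varepsilon}.$$

By (19),

$$|W_n(t)-Z_1(t)|\le\delta_nA\qquad\text{for all }t. \tag{21}$$

**Corollary 1.** *Suppose that the first oscillator has a center of rotation $P$, in the sense that $|Z_1(t)-P|\ge\rho A>0$ for all $t$. If $\varepsilon\ge30Kn/\rho$, then $P+(1+i)c_{1,n}$ is a center of rotation for oscillator $1+n$, and a branch of its phase satisfies*

$$|\varphi_{1+n}(t+n/\varepsilon)-\varphi_1(t)|\le\arcsin(\delta_n/\rho)\le\pi/6\qquad\text{for all }t.$$

*In particular, strict GPS holds if $\varepsilon\ge30KN/\rho$.*

*Proof.* By (21), the quotient $(W_n-P)/(Z_1-P)$ stays in the disc of radius $\delta_n/\rho\le1/2$ about 1. This gives the inequality. Since $|\dot\varphi_1|\le\sqrt2\,V_1/(\rho A)$, the phase differences at equal times are also bounded. ∎

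For given $\rho$, the guaranteed locked cluster grows linearly with $\varepsilon$. This is a rigorous form of sequential synchronization, and it holds for both boundary conditions.

Without any assumption on a center, (21) still shows that slips are rare. Put $r=\delta_NA$. While $|Z_1-P|>r$, all the quotients above have positive real part, so no lag-corrected phase difference can slip. Call a passage of $Z_1$ from distance $2r$ to distance $r$ from $P$ a *close approach*. Each one uses arc length at least $r$ inside the disc of radius $2r$ about $P$. For a piece of trajectory of length $\ell$, Fubini's theorem bounds the integral over $P$ of the number of close approaches by $4\pi r\ell$. Averaged over $P$ in a square of side $2A$, there are thus at most $48KN/\varepsilon$ close approaches per arc length $A$.

The other two diagnostics used by Suresh *et al.* [2012] follow from (21) as well.

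- **Recurrences** [Romano *et al.*, 2005]. Let $\mathcal P_j(t;\theta)$ be the probability, in a stationary state, that $Z_j$ returns within distance $\theta$ after time $t$. The triangle inequality gives, for every $t$,
$$\mathcal P_1(t;\theta-2\delta_nA)\le\mathcal P_{1+n}(t;\theta)\le\mathcal P_1(t;\theta+2\delta_nA).$$
- **Localized sets** [Pereira *et al.*, 2007]. Observe oscillator $1+n$ at time $n/\varepsilon$ after each visit of $Z_1$ to a section $\Sigma$. All observed points lie within $\delta_nA$ of a fixed translate of $\Sigma$.

## 5. Rotating Waves and PPS in the Piecewise Linear Ring

The systems in Theorem 2 were built for the purpose. We now show that both scales, $N^2$ and $N$, occur in the ring (16)–(17) itself, with $\beta=1$, $\tau=15$ and $\alpha_j\in(1.19,1.23)$.

Put $b_j=1.5\alpha_j$, and let $p$ solve

$$(1+b_j)p_j+\varepsilon(p_j-p_{j-1})=2\alpha_j .$$

Considering the largest and smallest $p_j$ shows that all of them lie between the extreme values of $2\alpha_j/(1+b_j)$. Hence $p_j\in(0.85,0.87)$. As long as $y_j=x_j-p_j$ satisfies $|y_j|\le0.05$, the ring equation is exactly

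$$\dot y_j=-y_j-b_jy_j(t-\tau)+\varepsilon(y_{j-1}-y_j).$$

This has a solution $y_j=\operatorname{Re}(u_je^{i\omega t})$ whenever

$$u_{j-1}=\Big(1+\frac{Q_j}{\varepsilon}\Big)u_j,\qquad Q_j=1+i\omega+b_je^{-i\omega\tau},\qquad u_0=u_N. \tag{22}$$

### 5.1. Phase locking without complete synchronization

**Proposition 1.** *Let $N\ge12$ and all $\alpha_j=1.2$. Every interval of length $0.4N$ in $(0,\,0.04N^2)$ contains a value of $\varepsilon$ for which the ring has a solution*

$$x_j(t)=\tfrac67+0.05\cos(\omega t-2\pi j/N),\qquad\omega>0 .$$

*Proof.* Put $\theta=2\pi/N$ and $d=\varepsilon(1-\cos\theta)$. In the stated range $d<0.8$, so $\psi=\arccos(-(1+d)/1.8)$ lies in $(\pi/2,\pi)$. Equation (22) holds with $u_j=0.05e^{-ij\theta}$ and $\omega=\varepsilon\sin\theta+1.8\sin\psi$, provided that

$$\omega\tau-\psi=15\,\varepsilon\sin\theta+27\sin\psi-\psi\in2\pi\mathbb Z.$$

For $N\ge12$ we have $\sin\theta\ge6/N$. Across the interval the first term thus increases by at least 36, while the other two together vary by less than $27+\pi/2$. The net increase exceeds $2\pi$, and the intermediate value theorem applies. ∎

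Any criterion that guarantees equal-time synchronization from all initial conditions, for all $\varepsilon\ge\varepsilon_0$, must therefore have $\varepsilon_0\ge0.04N^2-0.4N$. Theorems 3 and 4 cover the whole range $N\ll\varepsilon\ll N^2$, which such criteria cannot reach.

### 5.2. Two frequency clusters

**Theorem 5.** *There is a dense set of numbers $T_0>0$ with the following property. For every sufficiently large even $N$, there are $\varepsilon=(1+o(1))N/T_0$ and $\alpha_j\in(1.19,1.23)$ for which the ring has a bounded solution with two clusters of $N/2-o(N)$ oscillators each. The phases of the analytic signals have bounded differences within each cluster, and their differences grow linearly in time between the clusters.*

*Proof.* Let $b_0=1.815$ and $\eta=0.015$. Take $b_j=b+\eta$ for $j\le N/2$ and $b_j=b-\eta$ otherwise, with $b$ close to $b_0$. The $\alpha_j$ are then close to $1.22$ and $1.20$. Denote the two values of $Q_j$ by $Q_\pm$, and put $T=N/\varepsilon$. Equation (22) has a nonzero solution if

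$$T\Phi\in2\pi i\,\mathbb Z,\qquad \Phi=\frac\varepsilon2\sum_\pm\operatorname{Log}\Big(1+\frac{Q_\pm}{\varepsilon}\Big). \tag{23}$$

We shall tune $b$ and $T$ so that (23) holds at two frequencies.

*The slow mode.* For bounded $\omega$, the function $\Phi$ is analytic in $1/\varepsilon$ near zero, where it equals $1+i\omega+be^{-i\omega\tau}$. For positive integers $k$ and $l$ put

$$\psi=\arccos(-1/b_0),\qquad \omega_0=\frac{\psi+2\pi l}{\tau},\qquad T_0=\frac{2\pi k}{\omega_0-b_0\sin\psi},$$

with $l$ large enough that $T_0>0$. These numbers $T_0$ are dense in $(0,\infty)$.

At $(\omega,b,1/\varepsilon)=(\omega_0,b_0,0)$ we have $\Phi=2\pi ik/T_0$. The Jacobian determinant of $(\operatorname{Re}\Phi,\operatorname{Im}\Phi)$ with respect to $(\omega,b)$ at this point is $b_0\tau-\cos\psi>0$. By the implicit function theorem, $T\Phi=2\pi ik$ has a solution $\omega_1(T,N)$, $b(T,N)$. It is continuous in $T$ and tends to $(\omega_0,b_0)$ as $T\to T_0$ and $N\to\infty$. From now on we take $b=b(T,N)$ and $T\in I_N=[T_0,\,T_0+N^{-1/4}]$.

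*The fast mode.* Let $l_N$ be an integer nearest to $\tau\sqrt{N/T_0}/(2\pi)$, and put $\omega=(2\pi l_N+\xi)/\tau$ with $\xi\in[0,\pi]$. Then $\omega^2/\varepsilon\to1$. The identity

$$|1+Q/\varepsilon|^2=1+\frac{2\operatorname{Re}Q}{\varepsilon}+\frac{|Q|^2}{\varepsilon^2}$$

gives

$$\varepsilon\log|1+Q_\pm/\varepsilon|=\tfrac32+(b_0\pm\eta)\cos\xi+o(1). \tag{24}$$

The error and its $\xi$-derivative tend to zero uniformly for $T\in I_N$. Since $b_0>3/2$, the function $3/2+b_0\cos\xi$ has a simple zero in $(0,\pi)$. Hence $\operatorname{Re}\Phi$ has a nearby zero that depends continuously on $T$.

Along this zero $\operatorname{Im}\Phi=\omega+O(1)$, so that

$$T\operatorname{Im}\Phi=\frac{2\pi l_NT}{\tau}+O(1).$$

This changes by an amount of order $N^{1/4}$ across $I_N$, and so it equals a multiple of $2\pi$ at some $T\in I_N$. Fix this $T$. Then (23) holds both at $\omega_1$ and at a frequency $\omega_2\sim\sqrt\varepsilon$.

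*The clusters.* Let $u$ and $w$ solve (22) at $\omega_1$ and $\omega_2$, respectively. On the first half of the ring, $\log|u_j|$ increases by $(\eta/b_0+o(1))/\varepsilon$ per site. By (24), $\log|w_j|$ increases there by $(3\eta/(2b_0)+o(1))/\varepsilon$ per site. On the second half the signs are reversed. We can therefore normalize the modes so that $|u_j|+|w_j|\le0.05$ and, uniformly in $j$,

$$\log\frac{|w_j|}{|u_j|}=\frac{\eta T_0}{2b_0}\Big(\frac{\min(j,N-j)}{N}-\frac14\Big)+o(1). \tag{25}$$

Then

$$x_j=p_j+\operatorname{Re}\big(u_je^{i\omega_1t}+w_je^{i\omega_2t}\big)$$

is an exact solution of the nonlinear ring. Its phase is $\omega_2t+O(1)$ where $|w_j|>|u_j|$, and $\omega_1t+O(1)$ where $|w_j|<|u_j|$. By (25), apart from $o(N)$ sites, these two sets are the arc $N/4<j<3N/4$ and its complement. ∎

The same clusters appear with the phases of Sec. 2.2. Since $\omega_2\to\infty$, we can choose $s$ with $\omega_2s\equiv\pi/2\pmod{2\pi}$ and $\omega_1s\to\pi/2$. Then $Z_j-(1+i)p_j$ differs from the analytic signal by $o(A)$. For small $T_0$ and large $N$, (25) shows that oscillator $N$ has a center of rotation with $\rho\ge cT_0$, where $c>0$ is an absolute constant. Strict GPS thus fails at a coupling of order $N/\rho$. For the ring, the condition in Corollary 1 is therefore optimal up to its constant.

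## 6. Summary and Conclusion

We have shown that a coupling large compared with $K/\gamma$ forces GPS in mean square in any strongly connected network of nonidentical time-delay systems. This holds for every stationary state, whatever the delays and the mismatch. The scale is optimal up to absolute constants on every vertex-transitive network.

For the ring of Suresh *et al.* [2012], closed ends are therefore no obstacle to GPS, and synchronization does not collapse at strong coupling. Exact PPS solutions exist at couplings proportional to $N$. For $\varepsilon\gg N$, all oscillators on any attractor are time-shifted copies of one another, up to constant offsets and a relative error of order $N/\varepsilon$. If one oscillator has a center of rotation with a fixed relative clearance, no phase slips occur. Complete synchronization from all initial conditions requires $\varepsilon$ of order $N^2$.

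The results have the following limits.

- They concern all states at once, so a particular attractor may lock at a weaker coupling. They do not determine the order of the transition that was observed near $\varepsilon=3$ for $N=50$.
- In the regime treated here, the amplitudes are also correlated once the shifts are removed.
- We do not claim that the solutions of Theorem 2 or Sec. 5 are attracting.
- On a network without symmetry, the clusters in Theorem 2(a) may carry little weight, so the lower bound in (15) is proved only for vertex-transitive networks.

Natural next steps are to include delays in the links and to decide when PPS states of the ring are stable.
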